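\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}

\begin{document}

\title[Ratios of factorials]{Ratios of factorials, algebraic independence and walks on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Chebyshev's numbers
\[
u_n=\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}
\]
have two properties in common with $\binom{2n}{n}$: they are integers, and their generating series is algebraic. For $\binom{2n}{n}$ one fact explains both, namely that it counts walks on a line. Rodriguez-Villegas \cite{RV} proved that the two properties are equivalent for ratios of this shape, and remarked on the lack of anything for $u_n$ to count. We will see that $u_n$ also counts walks, on a graph which is periodic in one direction. The same holds for every ratio whose series is algebraic. As for the remaining series, there is no algebraic relation at all among them.

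We keep the terminology of \cite{RV}. Let $\gamma=(\gamma_\nu)_{\nu\geq1}$ be a finitely supported sequence of integers which is {\it regular}, meaning $\sum\nu\gamma_\nu=0$. Put
\[
u_n:=\prod_{\nu\geq1}(\nu n)!^{\gamma_\nu},\qquad
u=u_\gamma:=\sum_{n\geq0}u_n\lambda^n,\qquad d:=-\sum_{\nu\geq 1}\gamma_\nu .
\]
One calls $d$ the {\it dimension}, and $\gamma$ {\it integral} if all $u_n$ are integers. The theorem of \cite{RV} says that for $\gamma\neq0$ the series $u$ is algebraic exactly when $\gamma$ is integral of dimension one.

Let $\N=\{0,1,2,\ldots\}$. A square matrix $W$ over $\N[x^{\pm1}]$ defines a directed {\it periodic graph}. Its vertices are the pairs $(i,k)$, with $i$ a row index and $k\in\Z$, and it has $[x^l]W_{ij}$ edges from $(i,k)$ to $(j,k+l)$. The number of walks of length $n$ from $(1,0)$ to $(2,0)$ is the constant term $[x^0](W^n)_{12}$.

\begin{thm}
Let $\gamma$ run over the non-zero regular sequences.

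{\rm(a)} The series $u_\gamma$, for all $\gamma$ other than the integral ones of dimension one, are algebraically independent over $\C(\lambda)$.

{\rm(b)} If $\gamma$ is integral of dimension one, then $u_n$ counts the walks of length $n$ between two vertices of a periodic graph. That is, there is a square matrix $W$ over $\N[x^{\pm1}]$ with
\[
u_n=[x^0](W^n)_{12}\qquad\text{for all } n\geq1 .
\]
\end{thm}

Each part strengthens one implication of the theorem of \cite{RV}, which we use in the proof. That theorem led to Bober's list \cite{Bo} of the algebraic cases (three families and $52$ sporadic ratios), and algebraicity can now be decided for any single hypergeometric series \cite{FY}. The closest result to (a) is due to Adamczewski, Bell and Delaygue \cite[\S9]{ABD}. They prove independence for integral ratios satisfying congruences of Lucas type, when the radii of convergence are distinct and in some further cases. Part (a) needs no congruences, no integrality and no condition on the radii.

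In (b) we may enlarge the period so that only $x^{-1},1,x$ occur in $W$. Then $u$ is the diagonal of
\[
1+\bigl((1-XY\,W(X/Y))^{-1}\bigr)_{12},
\]
an $\N$-rational function of two variables. Diagonals of rational functions of two variables are exactly the algebraic series \cite{Fu}, so the conclusion of (b) holds for no other $\gamma\neq0$. The point of (b) is that signs and denominators can be avoided. By the main theorems of Garrabrant and Pak \cite{GP} it follows that $u_n$ counts tilings of a strip, and is a multiple sum of products of binomial coefficients with no signs.

Bousquet-M\'elou \cite[\S3.6.5]{BM} asked whether these series are $\N$-algebraic, and Oshima, Otsuki and Murakami \cite{OOM} proved this for one sporadic ratio. It follows from (b) in all cases, since our walks are recognized by a deterministic automaton with one counter. But (b) asks for more than $\N$-algebraicity. The Catalan series is $\N$-algebraic, for instance, yet it was conjectured in \cite{GP} not to be the diagonal of an $\N$-rational function in any number of variables.

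\medskip

We start with (a), which is a question about {\it monodromy}. Put $\rho:=\prod\nu^{-\nu\gamma_\nu}$, $\ell:=\lambda/\rho$ and $\theta:=\lambda\,d/d\lambda$. There are rational numbers $\alpha_1\leq\cdots\leq\alpha_r$ and $\beta_1\leq\cdots\leq\beta_r$ in $(0,1]$, with no $\alpha_j$ equal to a $\beta_k$, such that
\[
u_n=\rho^{-n}\prod_{j=1}^r\frac{(\alpha_j)_n}{(\beta_j)_n},\qquad
\frac{p(T)}{q(T)}:=\frac{\prod_j(T-e^{2\pi i\alpha_j})}{\prod_j(T-e^{2\pi i\beta_j})}=\prod_\nu(T^\nu-1)^{\gamma_\nu}.
\]
The quotient $p/q$ determines $\gamma$, and $q(1)=0$ if and only if $d\geq1$. The operator
\[
\DD:=\prod_j(\theta+\beta_j-1)-\ell\prod_j(\theta+\alpha_j)
\]
has regular singularities at $0,\rho,\infty$ and no others. It sends $u$ to the constant $\prod(\beta_j-1)$. So $u$ lies in the solution space $V$ of $\DD$ if $d\geq1$, and in any case all branches of $u$ lie in $u+V$.

Call $\gamma$ {\it primitive} if its support has greatest common divisor $1$, or equivalently if $p/q$ is not a function of $T^e$ for any $e>1$. We use two results of Beukers and Heckman \cite[\S\S2, 3, 5 and Theorem 6.5]{BH}; see also \cite[\S3.5]{Ka}.
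\begin{itemize}
\item $V$ is irreducible. The local monodromies at $0$ and $\infty$ have characteristic polynomials $q$ and $p$. For the local monodromy $\sigma$ at $\rho$, the rank of $\sigma-1$ is one.
\item If $\gamma$ is primitive and the monodromy group is infinite, its Zariski closure is $Sp(V)$ or $O(V)$.
\end{itemize}
In the symplectic case $\sigma$ is a transvection. In the orthogonal case it is a reflection, and $r\geq3$: for $r\leq2$ the group would be generated by $\sigma$ and a rotation of finite order.

\begin{proof}[Proof of {\rm(a)}]
Let $f_1,\ldots,f_k$ be the series of distinct sequences as in (a), with data $d_i,\rho_i,V_i$. Each $f_i$ is transcendental by \cite{RV}. Suppose that $F(\lambda,f_1,\ldots,f_k)=0$ for a polynomial $F\neq0$.

We first dispose of the $f_i$ with $d_i\leq0$. Let $G$ be the Zariski closure of the monodromy group of $\bigoplus_i(V_i+\C f_i)$. Then $F(\lambda,gf_1,\ldots,gf_k)=0$ for all $g\in G$. Let $U\subset G$ be the kernel of the action on $\bigoplus_i V_i$, so that $G/U$ is reductive. The map $g\mapsto(gf_i-f_i)_i$ identifies $U$ with a subrepresentation of $\bigoplus_{d_i\leq0}V_i$.

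Suppose its projection to one of these $V_i$ were zero. Then $G/U$ would act on $V_i+\C f_i$ and fix some $f_i+v$ with $v\in V_i$. The monodromy at $0$ fixes $f_i$ but no non-zero vector of $V_i$, so $v=0$ and $f_i$ would be rational. Hence all the projections are non-zero. The $V_i$ are irreducible and pairwise non-isomorphic, so $U=\bigoplus_{d_i\leq0}V_i$. Thus the relation survives independent translations of these $f_i$ by elements of $V_i$. The coefficients of $F$ as a polynomial in the corresponding variables are therefore relations among the other $f_i$. So we may assume that all $d_i\geq1$.

The rest is a variant of the Goursat--Kolchin--Ribet argument \cite[\S1.8]{Ka}. Let $e_i$ be the greatest common divisor of the $i$th support, and let $v_i$ be the series of the corresponding primitive sequence. With $\lambda=\exp\tau$ we have
\[
f_i=\frac1{e_i}\sum_{j=0}^{e_i-1}v_{ij},\qquad v_{ij}:=v_i\Bigl(\exp\frac{\tau+2\pi\sqrt{-1}\,j}{e_i}\Bigr).
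\]
In particular $v_i$ is transcendental. Let $V_{ij}\ni v_{ij}$ be the pull-back to the $\tau$-plane of the solution space belonging to $v_i$. Its singular set is the progression $\log\rho_i-2\pi\sqrt{-1}\,(j+e_i\Z)$.

Let $\Pi$ be the fundamental group of the complement of all these progressions. It is generated by loops around the punctures. It acts on $V_{ij}$ through the normal closure of $\sigma$, which has cyclic quotient in the monodromy group and so is still dense in $Sp$ or $O$. Let $\mathfrak g_{ij}$ be the Lie algebra of this group. It has no proper non-zero $\Pi$-stable ideal, because a reflection exchanges the two factors of $\mathfrak{so}_4$.

The Lie algebra $\mathfrak g$ of the Zariski closure of $\Pi$ in $\prod GL(V_{ij})$ maps onto each $\mathfrak g_{ij}$, so it is semisimple. Take $F$ of least degree in the $f_i$. Then some $c_i:=\partial F/\partial f_i$ is a non-zero function of $\tau$, say $c_1$. Differentiating the relation along the group gives
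\begin{equation}\label{lin}
\sum_{i,j}\frac{c_i}{e_i}\,Xv_{ij}=0,\qquad X\in\mathfrak g .
\end{equation}
Let $\mathfrak s$ be the ideal complementary to the kernel of $\mathfrak g\to\mathfrak g_{10}$. Since $\mathfrak s v_{10}\neq0$, it follows from \eqref{lin} that $\mathfrak s$ acts non-trivially on some other $V_{ij}$.

For any such $V_{ij}$ we get a $\Pi$-equivariant isomorphism $\mathfrak g_{10}\simeq\mathfrak s\simeq\mathfrak g_{ij}$. A reflection acts on these algebras with order two, and a transvection with infinite order. So $V_{10}$ and $V_{ij}$ have the same singular set, the same type and the same dimension. In particular $\rho_i=\rho_1$, $e_i=e_1$ and $j=0$.

The isomorphism is induced by a linear map $\phi:V_{10}\to V_{i0}$. Indeed, all automorphisms of $\mathfrak{sp}_r$ and $\mathfrak{so}_r$ come from $Sp_r$ and $O_r$, except for $\mathfrak{so}_8$. In that case ours carries a reflection to a reflection. Its class in $\operatorname{Out}(\mathfrak{so}_8)=S_3$ therefore commutes with the transposition defined by $O_8$, and so it too comes from $O_8$. The map $\phi$ commutes with each local monodromy up to a scalar, and comparing eigenvalues shows that the scalar is $1$. Hence $\phi$ is $\Pi$-equivariant.

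In the variable $\exp(\tau/e_1)$, the two primitive local systems thus become isomorphic on an infinite cyclic cover, where they stay irreducible. By Schur's lemma they differ by a character of the covering group. Their polynomials then satisfy $(p_i/q_i)(T)=(p_1/q_1)(\zeta T)$ for a root of unity $\zeta$. As the coefficients are real, $p_1/q_1$ is invariant under $T\mapsto\zeta^2T$, and primitivity gives $\zeta^2=1$. Since $i\neq1$ we have $\zeta=-1$. So $i$ is unique. Moreover $v:=v_{10}$ and $v':=\phi^{-1}v_{i0}$ are linearly independent, being eigenvectors of the monodromy at $0$ with eigenvalues $1$ and $-1$.

Evaluate \eqref{lin} at a point $\tau$ where $c_1\neq0$. In terms of the invariant bilinear form on $V_{10}$ we obtain
\[
\langle w,Xv\rangle+\langle w',Xv'\rangle=0,\qquad X\in\mathfrak g_{10},
\]
where $w$ represents evaluation at $\tau$ and $w'$ is some vector. In the orthogonal case this says $w\wedge v+w'\wedge v'=0$, so $w\in\C v+\C v'$. In the symplectic case it says $wv+w'v'=0$ in the symmetric square, so $w\in\C v'$. In both cases $w$ lies in a fixed proper subspace. But as $\tau$ varies the evaluations span the dual of $V_{10}$, a contradiction.
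\end{proof}

For the proof of (b), let $\gamma$ be integral of dimension one. By \cite{RV} the field $K:=\Q(\lambda,u)\subset\Q((\lambda))$ is the function field of a curve over $\Q$. Let $C$ be its compact Riemann surface, and let $O\in C$ be the rational point given by the embedding in $\Q((\lambda))$.

The plan is to find $x,g\in K$ such that $u_n$ is the constant term of $\Tr_{K/\Q(x)}(\lambda^{-n}g)$ for large $n$. We then represent multiplication by a high power of $1/\lambda$ by a matrix over $\N[x^{\pm1}]$. For matrices of numbers, this way of passing from a dominant eigenvalue to non-negative entries is familiar from Soittola \cite{Soi} and Handelman \cite{Han}.

The following lemma contains all that we need from the differential equation. Let $u^*$ be the branch on $(0,\rho)$ obtained by continuing $u$ once around $\rho$.

\begin{lem}\label{branch}
We have $\rho<1$. The function $\lambda$ on $C$ ramifies only over $0,\rho,\infty$, with index at most $2$ over $\rho$. The form $u\,d\lambda$ has poles only over $\infty$. The branch $u^*$ is real, $u^*<u$ on $(0,\rho)$, and $u\sim-u^*\sim c\,(1-\ell)^{-1/2}$ as $\lambda\to\rho$, with $c>0$.
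\end{lem}

\begin{proof}
By Stirling's formula $u_n$ is asymptotic to a positive multiple of $\rho^{-n}n^{-1/2}$. Hence $\sum(\beta_j-\alpha_j)=1/2$, and $\rho<1$ because $u_n\geq1$. The exponents of $\DD$ at $0$ are $1-\beta_j\geq0$. At $\rho$ there are $r-1$ independent holomorphic solutions and one of exponent $-1/2$ \cite[\S2]{BH}. This gives the assertions on ramification, poles and asymptotics.

For the inequality we use a known description of the last solution (compare \cite{KP}). Landau's criterion \cite{La} says that $\#\{j:\alpha_j\leq s\}\geq\#\{j:\beta_j\leq s\}$ for all $s$, so $\alpha_j<\beta_j$. Let $\Phi$ be the multiplicative convolution of the $r$ functions $\ell^{1-\beta_j}(1-\ell)^{\beta_j-\alpha_j-1}$ on $(0,1)$. It is positive on $(0,1)$. Its Mellin transform is a multiple of $\prod_j\Gamma(s+1-\beta_j)/\Gamma(s+1-\alpha_j)$, whose functional equation says that $\DD\Phi=0$.

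In the variable $\tau=-\log\ell$ the $j$th factor is $\tau^{\beta_j-\alpha_j-1}$ times a function holomorphic at $0$. So $\Phi$ is $\tau^{-1/2}$ times such a function. Thus $\Phi$ and $u-u^*$ both lie in the $(-1)$-eigenspace of $\sigma$, which is a line. Letting $\lambda\to\rho$ we see that $u-u^*$ is a positive multiple of $\Phi$.
\end{proof}

The branches $u$ and $u^*$ over $(0,\rho)$ define arcs $I_1$ and $I_2$ of real points of $C$. They meet at a ramification point $P$, where $u$ has a simple pole. The open arc
\[
I:=I_1\cup\{P\}\cup I_2
\]
runs from $O$ to another point $O'$ over $\lambda=0$. We call an element of $K$ {\it positive} if it is finite and $>0$ at every point of $I$.

The letter $Q$ will always denote a point over $\lambda=0$, and $m_Q$ its ramification index. We have $m_O=1$, and we put $m:=m_{O'}$. The component of $|\lambda|<\rho$ containing $Q$ is a disc $|t|<1$ on which $\ell=t^{m_Q}$. The closures of these discs cover the set $|\lambda|\leq\rho$. We normalize $t$ so that $I_1$ and $I_2$ are the radii $0<t<1$ of the discs of $O$ and $O'$. We write $g_Q(t)$ for the expansion of a function $g$ at $Q$.

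For a power series $g=\sum g_nt^n$ put
\[
\|g\|:=\sup_n\,(n+1)^{3/2}|g_n|,\qquad \|g\|':=\sup_n\,(n+1)^{1/2}|g_n|.
\]
Splitting a convolution in the middle shows that multiplication is continuous for $\|\cdot\|$ and that
\begin{equation}\label{conv}
\|gh\|'\leq7\,\|g\|\,\|h\|'.
\end{equation}

Let $\GG$ be the algebra of families $g=(g_Q)$ in which $g_Q$ is holomorphic on $|t|\leq1$ except at the $m_Q$th roots of unity $\zeta$, where it is a convergent power series in $(1-t/\zeta)^{1/2}$. By Darboux's method $\|g\|:=\max_Q\|g_Q\|$ is finite. Let $B$ be the integral closure of $\Z[\lambda]$ in $K$, and let $B^\vee$ be its dual for $\Tr_{K/\Q(\lambda)}$. The ring $B_\C:=B\otimes\C$ consists of the functions with poles only over $\infty$, and it is contained in $\GG$.

\begin{lem}\label{dense}
The closure of $B_\C$ in $\GG$ contains $(1-\ell)\GG$.
\end{lem}

\begin{proof}
The function
\[
(1-\ell)-\frac{(1-\ell)^2}{1+\epsilon-\ell}=\epsilon-\frac{\epsilon^2}{1+\epsilon-\ell}
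\]
has norm $O(\epsilon^{1/2})$ as $\epsilon\to0^+$. So it suffices to approximate $(1-\ell)^2g$ for $g\in\GG$.

Let $h_i$ be a basis of $B_\C$ over $\C[\lambda]$ and $h_i^*$ the dual basis. The forms $h_i^*\,d\lambda$ have poles only over $\infty$. We have $g=\sum\varphi_i(\ell)h_i$, where $\varphi_i$ is the sum of $gh_i^*$ over the fibres of $\lambda$. This function is holomorphic on $|\ell|\leq1$ except at $1$, where it is $(1-\ell)^{-1/2}$ times a convergent series in $(1-\ell)^{1/2}$. So $(1-\ell)^2\varphi_i$ has coefficients $O(n^{-5/2})$, and it is the limit in norm of its Taylor polynomials.
\end{proof}

We now construct the function $y=1/x$. The device of rounding coefficients on a disc of radius less than one is borrowed from the theory of arithmetic power series \cite{Har}.

\begin{lem}\label{y}
There are an integer $L\geq2$, a number $\kappa\geq1$ and a function $y\in B[1/\lambda]$ with $yu\in B^\vee[1/\lambda]$ such that:
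\begin{enumerate}
\item[(i)] $y_O=\lambda^{-L}\bigl(1-\lambda-\sum_{n>L}a_n\lambda^n\bigr)$ with $a_n\in\N$;
\item[(ii)] $y_{O'}=\sum_{n\geq1}b_nt^n$ with $b_n>7\kappa\,n^{-3/2}$;
\item[(iii)] for $Q\neq O,O'$ we have $\|y_Q\|\leq\kappa$, and $y$ has a zero at $Q$, which is simple if $Q$ is a Galois conjugate of $O'$ and of order at least $2m_Q$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
As $\gamma$ is integral, $K$ lies in the fraction field $\Omega$ of $\Z[[\lambda]]$. The latter ring is integrally closed, so $B\subset\Z[[\lambda]]$. The completion $\hat B=B\otimes_{\Z[\lambda]}\Z[[\lambda]]$ is normal, because $B$ is normal and excellent \cite[7.8.3]{EGA}. It therefore contains every idempotent of its total ring of fractions $K\otimes_{\Q(\lambda)}\Omega$. In particular it contains the idempotent $e$ of the factor $\Omega$ given by $K\subset\Omega$. This $e$ equals $1$ at $O$ and $0$ at the other points $Q$.

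Since $u\in\Z[[\lambda]]$ we also have $eu\in\hat B$. By flatness $e$ lies in the completion of the ideal $\{h\in B:hu\in B\}$. So for each $L$ this ideal contains some $e_L\equiv e\bmod\lambda^{L+2}$. Put
\[
z_L:=\lambda^{-L}(1-\lambda)e_L .
\]

Next we write down a real model $Y=(Y_Q)$ for $y$. Let $\psi:=1-\sqrt{1-t}$, whose coefficients for $n\geq1$ are positive and of order $n^{-3/2}$. Define $S$ by $S(1+m^{-1/2})=\rho^{-L}(1-\rho)$, and set
\[
Y_O:=\lambda^{-L}(1-\lambda)-\frac{S}{\sqrt m}\,\psi,\qquad
Y_{O'}:=S\,\psi\cdot\frac{1+t+\cdots+t^{m-1}}m,
\]
with $Y_Q:=0$ for the other $Q$. Let $s$ be the local coordinate at $P$ with $s^2=1-\ell$ and $s>0$ on $I_1$. Both $Y_O$ and $Y_{O'}$ equal $S(1+s/\sqrt m)+O(s^2)$ at $P$. At the other points over $\rho$ we have $Y=O(1-\ell)$. Elements of $B_\C$ can be given arbitrary jets at finitely many points with $\lambda\neq\infty$, so $Y-z_L\in B_\C+(1-\ell)\GG$. By Lemma \ref{dense}, $Y-z_L$ is in the closure of $B_\C$.

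Let $J\subset B$ be the ideal of functions that vanish at $O$, at $O'$ and its conjugates, and to order at least $2m_Q$ at the remaining $Q$. This is a Galois-stable set of finitely many continuous linear conditions. They are independent on $B_\C$, and $Y-z_L$ satisfies them. So $Y-z_L$ is in the closure of $J\otimes\C$. Complex conjugation on $C$ induces an isometry of $\GG$ fixing $Y-z_L$. Hence there is $h\in J\otimes\R$ with $\|Y-z_L-h\|\leq1$.

By Lemma \ref{branch} there is an integer $c\geq1$ with $cu\in B^\vee$. Fix finitely many generators $h_i$ of $cJ$ over $\Z[\lambda]$. Write $h$ as a finite sum $\sum r_{in}\lambda^nh_i$ with $r_{in}\in\R$, and put
\[
y:=z_L+\sum\lfloor r_{in}\rfloor\lambda^nh_i .
\]
Then $yu\in B^\vee[1/\lambda]$ and
\[
\|y-Y\|\leq\kappa:=1+\sum_i\sum_{n\geq0}\|\lambda^nh_i\| .
\]
The number $\kappa$ is finite because $\rho<1$. It does not depend on $L$, whereas $S\to\infty$ with $L$. So (i) and (ii) hold for large $L$, the $a_n$ being integers because $B\subset\Z[[\lambda]]$. The zero of $y$ at $O'$ is then simple, and so are its conjugates. This gives (iii).
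\end{proof}

Fix such a $y$ and put $x:=1/y$. By (i) and (ii), $y$ decreases from $\infty$ to $0$ along $I$, and $dy\neq0$ on $I_1$ and $I_2$. Also $dy\neq0$ at $P$, because $\sum nb_n=\infty$. So $x$ is unramified on $I$ and maps it bijectively onto $(0,\infty)$. Since $y(P)>0$, it follows from (i) that $y$ has no zero on the closed disc of $O$. The key property of $x$ is the following {\it dominance}:
\begin{equation}\label{dom}
Z\in I,\quad Z'\neq Z,\quad x(Z')=x(Z)\qquad\Longrightarrow\qquad|\lambda(Z')|>\lambda(Z).
\end{equation}

To see this, suppose that $|\lambda(Z')|\leq\lambda(Z)$. Let $Z_1\in I_1\cup\{P\}$ and $Z_2\in I_2\cup\{P\}$ be the points where $\lambda=|\lambda(Z')|$. Then $y(Z_1)\geq y(Z')\geq y(Z_2)$. If $Z'$ is in the closed disc of $O$, then (i) gives $|y(Z')|\geq y(Z_1)$, with equality only for $Z'=Z_1$. If it is in that of $O'$, then (ii) gives $|y(Z')|\leq y(Z_2)$, with equality only for $Z'=Z_2$. In both cases $Z'\in I$, contradicting the injectivity of $x$ on $I$. In any other disc, (iii) gives $|y(Z')|\leq2\kappa|\ell(Z')|^{1/m}<y(Z_2)$, again a contradiction.

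From now on $\Tr$ means $\Tr_{K/\Q(x)}$. Let $E$ be the integral closure of $\Z[x^{\pm1}]$ in $K$, and let $E^\vee\supset E$ be its dual for $\Tr$. We claim that $1/\lambda\in E$. The characteristic polynomial of $y$ over $\Q(\lambda)$, of degree $D$ say, has coefficients in $\Z[\lambda^{\pm1}]$. As $\lambda\to0$, one of its roots is asymptotic to $\lambda^{-L}$ and the others tend to $0$. So $\lambda^L$ times this polynomial tends to $-T^{D-1}$. Hence $y^{D-1}\in\lambda\Z[\lambda,y]$, which is an integral equation for $1/\lambda$ over $\Z[x^{\pm1}]$.

Put
\[
R:=\bigcup_n\lambda^nE,\qquad R^\vee:=\bigcup_n\lambda^nE^\vee,\qquad\delta:=\frac{d\lambda/\lambda}{dx/x}.
\]
Then $R=B[1/\lambda,x]$, since both rings are the integral closure of $\Z[\lambda^{\pm1},x^{\pm1}]$ in $K$. The elements of the $R$-module $R^\vee$ are finite on $I$, where $x$ is unramified. The function $\delta$ is $>0$ on $I_1$ and $<0$ on $I_2$, with a simple zero at $P$.

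Traces are computed by residues. Let $f\in K$ be such that $f\,d\lambda$ has poles only over $0$ and $\infty$. For all $n$ beyond some $n_0$, the form $\omega_n:=\lambda^{-n}f\,d\lambda/\lambda$ has poles only at the points $Q$. Its trace $\Tr(\lambda^{-n}f\delta)\,dx/x$ is then regular for $x\neq0,\infty$. So
\[
\Tr(\lambda^{-n}f\delta)=\sum_kc_{n,k}x^k
\]
is a Laurent polynomial. Taking residues over $x=0$ when $k\leq0$, and over $x=\infty$ when $k>0$, we get for $n\geq n_0$
\begin{align}
c_{n,k}&=\Res_Oy^k\omega_n=[\lambda^n](y^kf)_O&&(k\leq0),\label{neg}\\
c_{n,k}&=-\sum_{Q\neq O}\Res_Qy^k\omega_n=[\lambda^n]\bigl((y^kf)_O-\Tr_{K/\Q(\lambda)}(y^kf)\bigr)&&(k>0).\label{pos}
\end{align}
The trace in \eqref{pos} is a Laurent polynomial in $\lambda$.

Take $f=h$ or $f=hu$ with $h\in B[1/\lambda]$. Then all these $c_{n,k}$ are integers. Indeed $x_O$, $y_O$ and $f_O$ lie in $\Z((\lambda))$, and $y^kf\in B^\vee[1/\lambda]$ for $k>0$. Since $E$ is generated over $\Z[x^{\pm1}]$ by finitely many such $h$, we conclude that
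\begin{equation}\label{int}
\delta\in R^\vee,\qquad u\delta\in R^\vee .
\end{equation}

\begin{lem}\label{event}
If $g\in R^\vee$ is positive, then $\Tr(\lambda^{-n}g)\in\N[x^{\pm1}]$ for all large $n$.
\end{lem}

\begin{proof}
We use a theorem of Poincar\'e and P\'olya \cite{Po}: a real polynomial that is positive on $[0,\infty)$ has only positive coefficients after multiplication by a high power of $1+\epsilon t$, for any given $\epsilon>0$.

The same conclusion holds, from the lowest term on, for a Laurent series $F$ that is positive on $(0,1)$, tends to $\infty$ at $1$, and has eventually positive coefficients. To see this, divide by a power of $t$ so that $0<F(0)<\infty$. From some index on, the Taylor polynomials of $F$ form an increasing sequence on $[0,\infty)$ and are positive near $\infty$. At each point they are eventually positive. By compactness one of them is positive on all of $[0,\infty)$, and we apply the theorem to it.

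Now $\lambda^{-n}g\in E^\vee$ for large $n$, so the trace lies in $\Z[x^{\pm1}]$ and only signs are in question. Write $g=f\delta$. The form $g\,dx/x=f\,d\lambda/\lambda$ has poles only where $x=0,\infty$ or $\lambda=\infty$. After multiplying $g$ by a power of $y$, we may assume that it has poles only at $O$ and over $\lambda=\infty$. Then \eqref{neg} and \eqref{pos} apply. We have $f>0$ on $I_1$ and $f<0$ on $I_2$, and $f$ has a simple pole at $P$.

For fixed $k$ and large $n$ we have $c_{n,k}=[\lambda^n](y^kf)_O$. By Darboux's method this is asymptotic to a positive multiple of $\rho^{-n}n^{-1/2}$. So it suffices to show that $c_{n,k}\geq0$ for all $n\geq n_0$ once $|k|$ is large.

By (i), $x_O$ is $1/(1-\lambda)$ times a series with non-negative coefficients, and hence also $1+\lambda$ times such a series. Applying the remark above to $f_O$, we see that $(y^kf)_O$ has non-negative coefficients for $k\ll0$. By \eqref{neg} this settles negative $k$.

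For $k>0$, Darboux's method gives
\[
-[t^j](y^kf)_{O'}=j^{-1/2}\Bigl(\sum_{\zeta^m=1}c_\zeta\,y_{O'}(\zeta)^k\zeta^{-j}+o(1)\Bigr),\qquad j\to\infty,
\]
where the $c_\zeta$ do not depend on $k$ and $c_1>0$. By (ii), $|y_{O'}(\zeta)|<y_{O'}(1)$ for $\zeta\neq1$. So for some $k$ these coefficients eventually exceed a positive multiple of $j^{-1/2}$.

Choose $\epsilon>0$ with $\epsilon b_n\leq b_{n+1}$ for all $n$. Then $y_{O'}/(1+\epsilon t)$ has non-negative coefficients. Let $\nu$ be the order of $f$ at $O'$. By the remark above there are $k_1$ and $c>0$ such that
\begin{equation}\label{low}
-[t^j](y^kf)_{O'}\geq c\,b_1^k\,(j+1)^{-1/2}\qquad\text{for all }j\geq k+\nu
\end{equation}
when $k=k_1$. Since $y_{O'}-b_1t$ has non-negative coefficients, \eqref{low} then holds for all $k\geq k_1$.

Finally, $\Res_Qy^k\omega_n=m_Q\,\rho^{-n}[t^{m_Qn}](y^kf)_Q$. Let $k\geq\max(k_1,\nu)$. If $mn<k+\nu$, then all the residues in \eqref{pos} vanish. For $O'$ and its conjugates this is because $m_Q=m$ and $y^kf$ has order $k+\nu$. For the other $Q$ it is because $n<2k$. If $mn\geq k+\nu$, then by (iii) and \eqref{conv} the points $Q\neq O,O'$ contribute $O\bigl((7\kappa)^k\rho^{-n}(n+1)^{-1/2}\bigr)$, uniformly in $n$ and $k$. As $b_1>7\kappa$, the contribution of $O'$ given by \eqref{low} is larger once $k$ is large.
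\end{proof}

The last ingredient is a substitute for a pair of dual bases consisting of positive functions. For $\xi,\eta\in K$ let $\xi\otimes\eta$ denote the $\Q(x)$-linear map $h\mapsto\xi\Tr(\eta h)$ of $K$.

\begin{lem}\label{frame}
There are finitely many positive $\xi_i\in R$ and positive $\eta_i\in R^\vee$ with $\sum\xi_i\otimes\eta_i=\id$.
\end{lem}

\begin{proof}
We first build an approximation $\Theta$ to the identity out of positive functions, and then absorb the error.

The integral closure of $\Z[y]$ in $K$ is a finite reflexive module over a regular ring of dimension two, so it is projective. Hence $\id=\sum g_i\otimes g_i^*$, with the $g_i$ in this module and the $g_i^*$ in its dual. Thus $g_i\in R$ and $g_i^*\in R^\vee$, and both are regular at $O'$, where $y$ has a simple zero. We may assume that the $g_i^*$ are positive: write $g_i^*=(g_i^*+h)-h$ with $h=k(1+y)^k$ and $k$ large, and move the sign to $g_i$.

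Put $\mu:=\lambda x^m\in R$. By (ii) we have $y\geq t$ on $I_2$, and so $y\geq1$ on $I_1\cup\{P\}$. Hence $0<\mu\leq\rho<1$ on $I$. Moreover $\mu$ vanishes at $O$ and is finite and non-zero at $O'$. So we can fix an integer $A>L$ with
\begin{equation}\label{A}
2\mu^{A-L}\sum_ig_i^*<\frac1{2L}\qquad\text{on }I .
\end{equation}
Let $\mathcal H$ be the set consisting of $\mu^A$ and the $g_i$. Fix an integer $H\geq1$ exceeding the order of the pole of $\mu^{-A}h$ at $O$ for every $h\in\mathcal H$.

Near $O$ the function $x=x_O(\lambda)\in\lambda^L(1+\lambda\Z[[\lambda]])$ is $L$ to one. Define germs $\hat w_0,\ldots,\hat w_{L-1}$ at $O$ by Lagrange interpolation:
\[
\prod_{\lambda'}\frac{T-\lambda'}{\lambda-\lambda'}=\sum_{j=0}^{L-1}\hat w_j\,(x^mT)^j,
\]
where $\lambda'$ runs over the other $L-1$ small solutions of $x_O(\lambda')=x_O(\lambda)$. For points $Z,Z'$ near $O$ with $x(Z)=x(Z')$ this gives
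\begin{equation}\label{lag}
\sum_j\mu(Z)^j\hat w_j(Z')=\begin{cases}1&\text{if }Z=Z',\\0&\text{if }Z\neq Z'.\end{cases}
\end{equation}
The ratios $\lambda'/\lambda$ tend to the non-trivial $L$th roots of unity, so each $\mu^j\hat w_j$ has the value $1/L$ at $O$.

By Weierstrass preparation, $x_O(T)-x$ is a unit of $\Z[[x,T]]$ times a monic polynomial $\Psi\in\Z[[x]][T]$ of degree $L$. The interpolation polynomial above is $\Psi(T)/((T-\lambda)\Psi'(\lambda))$, and $\Psi'(\lambda)$ is $dx/d\lambda$ times a unit of $\Z[[\lambda]]$. Hence $\hat w_j\in\delta\,\Z((\lambda))$.

We claim that there are positive $w_0,\ldots,w_{L-1}\in R^\vee$, regular at $O'$, with
\begin{equation}\label{w}
w_j=\hat w_j+O(\lambda^H)\ \text{ at }O,\qquad\sum_j\mu^jw_j=1,\qquad w_0\geq\frac1{2L}\ \text{ on }I .
\end{equation}
For $j\geq1$, truncate $\hat w_j$ to an element of $\delta\,\Z[\lambda^{\pm1}]$ satisfying the first condition. It lies in $R^\vee$ by \eqref{int}, and it is $>0$ on $I$ near $O$. Adding a large integer multiple of a high power of $x$, we obtain a positive $\tilde w_j$ which still satisfies the first condition.

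The function $\chi:=\lambda^Ly\in R$ has $0<\chi<1$ on $I$, with $\chi(O)=1$ and $\chi(O')=0$. Put
\[
w_j:=\bigl(1-(1-\chi^k)^{H'}\bigr)\tilde w_j\quad(j\geq1),\qquad w_0:=1-\sum_{j\geq1}\mu^jw_j .
\]
Here $H'$ is fixed so large that the first condition persists for every $k\geq1$. It holds for $w_0$ too, by \eqref{lag}. On a fixed neighbourhood of $O$ in $I$ we have $\sum_{j\geq1}\mu^j\tilde w_j<1-1/(2L)$. On the rest of $I$, the bound $w_j\leq H'\chi^k\tilde w_j$ shows that $w_j\to0$ uniformly as $k\to\infty$, for $j\geq1$. For large $k$ these $w_j$ also vanish at $O'$. This proves the claim.

Put
\[
\Theta:=\sum_j\mu^j\otimes w_j,\qquad\Delta_N(h):=(\id-\Theta)(\lambda^{-N}h).
\]
For $h\in\mathcal H$ and large $N$ we have $\Delta_N(h)\in R$. We show that
\begin{equation}\label{small}
\lambda^N\mu^{-A}\Delta_N(h)\longrightarrow0\quad\text{uniformly on $I$ as }N\to\infty .
\end{equation}
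For all but finitely many $Z\in I$, the second condition of \eqref{w} shows that the value of this function at $Z$ is
\begin{equation}\label{sum}
-\mu(Z)^{-A}\sum_{Z'}\Bigl(\sum_j\mu(Z)^jw_j(Z')\Bigr)\,h(Z')\,\Bigl(\frac{\lambda(Z)}{\lambda(Z')}\Bigr)^N,
\end{equation}
where $Z'$ runs over the other points with $x(Z')=x(Z)$. There are three regions to consider.

Let $Z$ be near $O$. If $Z'$ is near $O$ as well, the inner sum is $O(\lambda(Z)^H)$ by \eqref{lag} and \eqref{w}. By \eqref{dom} and the choice of $H$, the term is then $O(\lambda(Z))$ uniformly in $N$. Otherwise $Z'$ is near another zero of $x$. These lie over $\lambda=\infty$, so the term is $O(\lambda(Z)^{N-c})$ for a constant $c$. Thus \eqref{sum} is $O(\lambda(Z))$, uniformly for large $N$.

Let $Z$ be near $O'$, so that $Z'$ is near another zero of $y$. If that zero is conjugate to $O'$, then $h$ and the $w_j$ are regular there, and $|\lambda(Z)/\lambda(Z')|\leq(2/7)^m$ by (ii) and (iii). For any other zero $\lambda(Z)/\lambda(Z')=O(y(Z)^{1/2})$, while the other factors are $O(y(Z)^{-c})$. So \eqref{sum} tends to $0$ uniformly on a fixed neighbourhood of $O'$ in $I$.

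On a compact part of $I$, the functions \eqref{small} are continuous for large $N$. They satisfy a linear recurrence in $N$ whose characteristic roots are the $\lambda(Z)/\lambda(Z')$, counted with multiplicity. This follows from \eqref{sum} at all but finitely many $Z$, and by continuity at the rest. The companion matrix depends continuously on $Z$, and by \eqref{dom} its spectral radius is less than one. So its powers tend to $0$ uniformly. This proves \eqref{small}.

Now take $N$ so large that $|\Delta_N(h)|<\frac12\lambda^{-N}\mu^A$ on $I$ for all $h\in\mathcal H$. By Lemma \ref{event} we may also assume that each $s_j:=\Tr(\lambda^{-N}\mu^Aw_j)$ lies in $\N[x^{\pm1}]$. Put $s:=\sum s_j$. We have $\Theta(\lambda^{-N}\mu^A)=\sum\mu^js_j$, and this lies between $\mu^Ls$ and $s$ on $I$. Hence
\[
\tfrac12\lambda^{-N}\mu^A<s<2\lambda^{-N}\mu^{A-L}\qquad\text{on }I .
\]
Since $\id=\sum\lambda^{-N}g_i\otimes\lambda^Ng_i^*$, we have $\id-\Theta=\sum\Delta_N(g_i)\otimes\lambda^Ng_i^*$. As $s\in\Q(x)$ can be moved across $\otimes$, this gives
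\[
\id=\sum_{j\geq1}\mu^j\otimes w_j+\sum_i\bigl(s+\Delta_N(g_i)\bigr)\otimes\lambda^Ng_i^*+1\otimes\Bigl(w_0-s\lambda^N\sum_ig_i^*\Bigr).
\]
Every factor is positive. For $s+\Delta_N(g_i)$ this follows from the lower bound for $s$. For the last factor it follows from the upper bound, together with \eqref{A} and \eqref{w}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $f:=u-\sum_{n<n_1}u_n\lambda^n$. It is $>0$ on $I_1$ and has a simple pole at $P$. On $I_2$ it decreases to $u^*-u<0$ as $n_1$ grows. It is negative there near $P$, and also near $O'$ once $\lambda^{n_1}=o(u-u^*)$ as $\lambda\to0$. By compactness, $f<0$ on all of $I_2$ for large $n_1$. Then $g:=f\delta$ is positive, and it lies in $R^\vee$ by \eqref{int}. By \eqref{neg},
\begin{equation}\label{ct}
u_n=[x^0]\Tr(\lambda^{-n}g)\qquad\text{for all large }n .
\end{equation}

Take $\xi_i,\eta_i$ as in Lemma \ref{frame}. By Lemma \ref{event} we can choose $N\geq1$ so that \eqref{ct} holds for $n\geq N$, and so that
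\[
S_{li}:=\Tr(\lambda^{-N-l}g\xi_i),\qquad M_{ij}:=\Tr(\lambda^{-N}\eta_i\xi_j),\qquad T_j:=\Tr(\lambda^{-N}\eta_j)
\]
lie in $\N[x^{\pm1}]$ for all $i,j$ and $0\leq l<N$. Lemma \ref{frame} gives $\lambda^{-N}=\sum_j\xi_jT_j$ and $\lambda^{-N}\xi_j=\sum_i\xi_iM_{ij}$. Therefore
\[
\Tr\bigl(\lambda^{-(k+2)N-l}g\bigr)=\sum_{i,j}S_{li}\,(M^k)_{ij}\,T_j,\qquad k\geq0,\quad0\leq l<N .
\]

Form a finite weighted graph with a source, a sink and a vertex for each $i$. Join these by the following directed paths, which have disjoint interiors and carry their weight on the first edge:
\begin{itemize}
\item from the source to $i$, one of length $N+l$ and weight $S_{li}$ for each $l$;
\item from $i$ to $j$, one of length $N$ and weight $M_{ij}$;
\item from $j$ to the sink, one of length $N$ and weight $T_j$;
\item from the source to the sink, one of length $n$ and weight $u_n$ for each $n$ with $1\leq n<2N$.
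\end{itemize}
Let $W$ be its weighted adjacency matrix, with the source numbered $1$ and the sink $2$. Then $(W^n)_{12}$ equals $u_n$ for $1\leq n<2N$, and $\Tr(\lambda^{-n}g)$ for $n\geq2N$. By \eqref{ct} the proof is complete.
\end{proof}

We end with two things that the theorem does not do. First, the graph comes from an approximation argument and is in no way canonical. It would be good to have a small one for Chebyshev's numbers, perhaps built from the root system $E_8$.

Second, one may ask whether every integral $\gamma$ of dimension $d$ counts walks on a graph which is periodic in $d$ directions. Taking Kronecker products of the matrices in (b), in separate variables, shows that this is so when $\gamma$ is a sum of $d$ integral sequences of dimension one. Not every integral $\gamma$ is such a sum \cite{So}. The general statement would contain Christol's conjecture \cite{Ch} for factorial ratios, that their series are diagonals of rational functions, and we have not been able to prove it.

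\end{document}
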